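\documentclass[12pt]{article}
\usepackage{mathtools,amssymb,amsthm,enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\gaff}{\mathfrak{g}}
\newcommand{\kf}{\mathfrak{k}}
\newcommand{\gfin}{\mathring{\mathfrak{g}}}
\newcommand{\hfin}{\mathring{\mathfrak{h}}}
\newcommand{\kfin}{\mathring{\mathfrak{k}}}
\newcommand{\pfin}{\mathring{\mathfrak{p}}}
\newcommand{\Par}{\mathfrak{P}}
\newcommand{\Nil}{\mathfrak{N}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Heis}{\langle\mathcal{H}\rangle}
\newcommand{\Ver}{\mathrm{Ver}_R}
\newcommand{\be}{\mathbf{e}}
\newcommand{\kodd}{k\ \mathrm{odd}}
\DeclareMathOperator*{\Res}{Res}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
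\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\LARGE\sc The $\kf$-structure of the basic representation\\[2mm] from the residue theorem}\\[6mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
K\"onig determined those quotients of the basic representation $V$ of a split real simply-laced affine Kac-Moody algebra which are finite dimensional representations of the parabolic model of its maximal compact subalgebra $\kf$. We give a short proof of his theorem. Up to any fixed parabolic level, the two vertex operators in a compact generator are the expansions at $0$ and $\infty$ of one rational function. The residue theorem then identifies his subrepresentations with the spaces $\Ic^{N+1}V$ for a single ideal $\Ic\subset\kf$. Their intersection is zero because all vertex operators preserve it. They form the cosocle filtration with respect to parabolic representations, and we show that this last statement is false if all simple $\kf$-representations are admitted.
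\end{abstract}

\tableofcontents

\section{Introduction}

The maximal compact subalgebra $\kf$ of a split real affine Kac-Moody algebra $\gaff$ has many finite dimensional representations. Nicolai and Samtleben obtained examples from supergravity by expanding loops at the fixed points $t=\pm1$ of the Cartan-Chevalley involution \cite{NS}. Kleinschmidt, K\"ohl, Lautenbacher and Nicolai turned this expansion into a homomorphism from $\kf$ to a parabolic algebra and constructed representations systematically \cite{KKLN}. In two-dimensional supergravity these representations describe the fermions, while the vector fields lie in the basic representation $V=\mathrm{R}(\Lambda_0)$ of $\gaff$ \cite{SW}. One therefore wants to know how the two are related. K\"onig answered this question for simply-laced $\gaff$ \cite{Koenig}, using the homomorphism $\rho:\kf\to\Par$ to a double parabolic algebra which records both expansions.

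In this article we give a short and self-contained proof of his main theorem. We call a $\kf$-representation \emph{parabolic} if it is the pull back by $\rho$ of a finite dimensional $\Par$-representation. The \emph{parabolic radical} of a $\kf$-representation is the intersection of the kernels of all its homomorphisms to simple parabolic representations, and the quotient by it is the \emph{parabolic cosocle}. As in \cite{Koenig}, an \emph{infinite composition series} is a descending chain of non-zero subrepresentations with semisimple successive quotients and zero intersection. Finally, $\Ic\subset\kf$ is the ideal of loops vanishing at $t=\pm1$.

\begin{theorem}[cf.\ {\cite[Theorem 1]{Koenig}}]\label{thm:main}
Let $\gaff$ be a split real untwisted simply-laced affine Kac-Moody algebra, with $A_1^{(1)}$ allowed, and let $V$ be its basic representation.
\begin{enumerate}[label=\alph*.)]
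\item For every $N\geq0$, the space $\Ver(N)$ in \eqref{eq:Ver} is a parabolic representation, and the map $G_N:V\to\Ver(N)$ induced by \eqref{eq:G} is a surjective $\kf$-homomorphism. Its kernel is the proper non-zero subrepresentation $W_N=\Ic^{N+1}V$.
\item Every parabolic quotient of $V$ is a quotient of $\Ver(N)$ for some $N$.
\item The chain $V=W_{-1}\supsetneq W_0\supsetneq W_1\supsetneq\cdots$ is an infinite composition series. It is the parabolic cosocle filtration of $V$, that is, $W_N$ is the parabolic radical of $W_{N-1}$.
\end{enumerate}
\end{theorem}

Part \textit{c} needs a comment. In \cite[Appendix C]{Koenig} the radical is defined through all maximal subrepresentations. The argument in \cite[Section 5.1]{Koenig} treats parabolic quotients, and the expectation is stated there that every finite dimensional $\kf$-representation is parabolic. Proposition \ref{prop:counter} shows that, for every $\gaff$, the $W_N$ are \emph{not} the cosocle filtration in the unrestricted sense. The qualification in \textit{c} is thus a necessary correction. All other assertions are proved as stated in \cite{Koenig}.

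The proof in \cite{Koenig}, which is the only one we know of, works with single Fourier coefficients. It expresses Schur polynomials in compact generators by induction, continues them to negative index with generalized sums, and proves a reflection formula by rearranging multiple sums. It also computes the action of certain group elements case by case, checks that $\Ver(N)$ is a representation, and separates the points of $V$ by a linear independence argument for power series. We need none of these steps. The identity $W_N=\Ic^{N+1}V$ follows from two applications of the residue theorem to one formula, the action on $\Ver(N)$ is inherited from $V$, and $\bigcap_NW_N=0$ follows from the irreducibility of $V$.

The objects $\Ver(N)$, $G_N$ and $\omega_\alpha$ are K\"onig's. So are two ideas that we use: to generate $V$ from its maximal states with the compact Heisenberg algebra, and to obtain the relation between $e^{\gamma+\alpha}$ and $e^{\gamma-\alpha}$ from the ideals of $\kf$. Moving a residue from one puncture to the others is the standard technique for conformal blocks; see \cite{FS,HK} for the twisted setting. No result of \cite{Koenig,FS,HK} is used in our proof.

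\paragraph{Outline.}
Section \ref{sec:affine} fixes the vertex operator realization. Section \ref{sec:compact} introduces $\kf$ and $\Par$ and proves two elementary facts about $\Ic$. In Section \ref{sec:action} we write the action of $\kf$ as a sum of two residues, and in Section \ref{sec:structure} we deduce Theorem \ref{thm:main}. Section \ref{sec:examples} is not needed for the proof. It contains the counterexample and an application to $\mathfrak{e}_9$.

\section{Affine algebra and vertex operators}\label{sec:affine}

We collect the standard facts that we use, in the conventions of \cite[\S7.8, \S14.8]{Kac}.

\paragraph{Finite Lie algebra.}
Let $\gfin$ be split real and simple, of type $A$, $D$ or $E$, with root lattice $Q$ and roots $\Delta=\{\alpha\in Q\mid(\alpha|\alpha)=2\}$. We identify the Cartan subalgebra $\hfin$ with $Q\otimes\RR$. Choose a bimultiplicative $\epsilon:Q\times Q\to\{\pm1\}$ with $\epsilon(\gamma,\gamma)=(-1)^{(\gamma|\gamma)/2}$. There are root vectors with
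\begin{equation}\label{eq:finite}
[h,E^\alpha]=(\alpha|h)E^\alpha,\qquad [E^\alpha,E^{-\alpha}]=-\alpha,\qquad [E^\alpha,E^\beta]=\epsilon(\alpha,\beta)E^{\alpha+\beta}\quad(\alpha+\beta\in\Delta).
\end{equation}

\paragraph{Affine algebra.}
With $\Oc=\RR[t,t^{-1}]$, we have $\gaff=\gfin\otimes\Oc\oplus\RR K\oplus\RR d$, and we write $X_n=X\otimes t^n$. The $E^\alpha_n$ generate the derived algebra $[\gaff,\gaff]$.

\paragraph{Basic representation.}
By the theorem of Frenkel-Kac and Segal \cite{FK,Segal}, $V$ is the space $\RR[Q]\otimes S(\bigoplus_{k>0}\hfin\otimes t^{-k})$. Here $K$ acts as $1$. For $h\in\hfin$ and $k>0$, the element $h_{-k}$ acts by multiplication and $h_k$ is the derivation with $[h_k,h'_{-l}]=k\delta_{k,l}(h|h')$. The field $\Gamma^\alpha(z)=\sum_nE^\alpha_nz^{-n-1}$ acts by
\begin{equation}\label{eq:vertex}
\Gamma^\alpha(z)(e^\gamma\otimes p)=\epsilon(\alpha,\gamma)\,z^{(\alpha|\gamma)}\,e^{\gamma+\alpha}\otimes
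\exp\Big(\sum_{k>0}\frac{z^k}{k}\alpha_{-k}\Big)\exp\Big(-\sum_{k>0}\frac{z^{-k}}{k}\alpha_k\Big)p .
\end{equation}
We abbreviate the maximal state $e^\gamma\otimes1$ to $e^\gamma$. The representation $V$ is irreducible under $[\gaff,\gaff]$ \cite[\S9.10]{Kac}. It is also integrable, so it is a sum of finite dimensional representations of the $\mathfrak{sl}_2$ generated by any pair $E^\alpha_n$, $E^{-\alpha}_{-n}$ \cite[Chapters 3 and 10]{Kac}.

\section{Maximal compact subalgebra and parabolic representations}\label{sec:compact}

This section compares the powers of $\Ic$ with the order of vanishing at $t=\pm1$.

\subsection{Maximal compact subalgebra}

The involution $h\mapsto-h$, $E^\alpha\mapsto E^{-\alpha}$ splits $\gfin=\kfin\oplus\pfin$ into its $\pm1$ eigenspaces. Put $\gfin_k=\kfin$ for even $k$ and $\gfin_k=\pfin$ for odd $k$. The brackets $[h,E^\alpha\pm E^{-\alpha}]=(\alpha|h)(E^\alpha\mp E^{-\alpha})$ and $[E^\alpha+E^{-\alpha},E^\alpha-E^{-\alpha}]=2\alpha$ show that
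\begin{equation}\label{eq:pk}
[\pfin,\gfin_k]=\gfin_{k+1}.
\end{equation}
The Cartan-Chevalley involution of $\gaff$ combines this involution with $t\mapsto t^{-1}$ and negates $K$ and $d$. Its fixed algebra $\kf\subset\gfin\otimes\Oc$ is spanned by the elements
\begin{equation}
\Ec^\alpha(f)=E^\alpha\otimes f(t)+E^{-\alpha}\otimes f(t^{-1}),\qquad \alpha\in\Delta,\ f\in\Oc,
\end{equation}
and by the abelian \emph{compact Heisenberg algebra} $\Heis$, which is the span of the $h\otimes g$ with $h\in\hfin$ and $g(t^{-1})=-g(t)$. We write $\Ec^\alpha_n=\Ec^\alpha(t^n)$ and $A=\Uc(\Heis)$.

With $s=t-t^{-1}$, define the ideals
\begin{equation}
\Ic_N=\kf\cap(\gfin\otimes s^{N+1}\Oc),\qquad \Ic=\Ic_0 .
\end{equation}
Thus $\Ic$ is spanned by $\Heis$ and the $\Ec^\alpha(f)$ with $f\in s\Oc$. Let $\Ic^k\subset\Uc(\kf)$ be the span of all products of $k$ elements of $\Ic$.

\begin{lemma}\label{lem:powers}
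For all $N\geq0$ we have $\Ic_N\subset\Ic^{N+1}$.
\end{lemma}
\begin{proof}
Let $c=t+t^{-1}$. Since $\Oc=\RR[c]\oplus s\RR[c]$, we have
$\Ic_{k-1}=\gfin_k\otimes s^k\RR[c]\oplus\gfin_{k+1}\otimes s^{k+1}\RR[c]$.
By \eqref{eq:pk}, $\Ic_k=[\pfin\otimes s,\Ic_{k-1}]$. As $\pfin\otimes s\subset\Ic$, the claim follows by induction.
\end{proof}

\subsection{Parabolic algebra}

The single and the double parabolic algebra are
\begin{equation}
\Nil=\prod_{k\geq0}\gfin_k\,u^k,\qquad \Par=\Nil\oplus\Nil .
\end{equation}
In \cite{Koenig}, $\Par$ is written as the tensor product of $\Nil$ with the group algebra of a group of order two. Our summands are the eigenspaces of its generator. The power of $u$ is the \emph{level}, and $\Par^N=\Par/\Par_{>N}$. The homomorphism $\rho:\kf\to\Par$ is induced by the pair of Taylor expansions
\begin{equation}
f\mapsto(f_+,f_-),\qquad f_\pm(u)=f\Big(\pm\frac{1-u}{1+u}\Big),
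\end{equation}
under which $t\mapsto t^{-1}$ becomes $u\mapsto-u$. By the Chinese remainder theorem, this map identifies $\Oc/s^{N+1}\Oc$ with two copies of $\RR[u]/(u^{N+1})$. Taking invariants shows that $\rho$ induces an isomorphism
\begin{equation}\label{eq:CRT}
\kf/\Ic_N\simeq\Par^N .
\end{equation}

\begin{lemma}\label{lem:nilpotent}
Every parabolic representation $M$ satisfies $\Ic^{N+1}M=0$ for some $N$. If $M$ is simple, then $\Ic M=0$.
\end{lemma}
\begin{proof}
The Lie algebra $\Par$ is a module over $\RR[[u^2]]$ with finitely many generators $X_i$, and $\Par_{>0}\subset[\Par,\Par]$ by \eqref{eq:pk}. Since $M$ is finite dimensional, there is a non-zero $p\in\RR[[u^2]]$ such that all $pX_i$ act as zero. Then $\sum_i[pX_i,\Par]=p\,[\Par,\Par]$ acts as zero. As $p$ is a unit times some $u^{2m}$, the action factors through $\Par^{2m}$.

In a finite dimensional real Lie algebra, a solvable ideal contained in the derived algebra annihilates every finite dimensional simple representation \cite[Ch.~I, \S5.3, Theorem 1]{Bourbaki}. This applies to the image of $\Par_{>0}$ in $\Par^{2m}$, so $\Ic$ annihilates all composition factors of $M$. If $M$ is simple under $\kf$, the proper subrepresentation $\Ic M$ is zero.
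\end{proof}

For $h\in\hfin$ and odd $k>0$, let $h^+_k$ and $h^-_k$ be the element $hu^k$ in the first and the second summand of $\Par$. Let $B$ be the symmetric algebra on the span of these elements, completed with respect to the total level, and let $B^N=B/B_{>N}$. The map $\rho$ extends to an algebra homomorphism $A\to B$. The induced map $A\to B^N$ is surjective, by the $\hfin$-component of \eqref{eq:CRT}. For $\gamma\in Q$ we set
\begin{equation}
\omega_\gamma=\exp\sum_{\kodd}\frac2k\,(\gamma^+_k+\gamma^-_k)\in B,\qquad\text{so that}\quad\omega_{\gamma+\delta}=\omega_\gamma\omega_\delta .
\end{equation}
Sums over odd $k$ always start at $k=1$. We also use the series $\lambda(u)=\log\frac{1+u}{1-u}=\sum_{\kodd}\frac2ku^k$.

\section{Compact generators as residues}\label{sec:action}

We first rewrite the vertex operators in terms of $A$. Then we show that they become rational functions after applying $\rho$.

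\begin{proposition}\label{prop:vertex}
$V$ is a free $A$-module with basis $(e^\gamma)_{\gamma\in Q}$. Identify $V$ accordingly with the commutative group algebra $A[Q]$. For $\alpha\in\Delta$ define
\begin{equation}
\Phi_\alpha(z)=\exp\sum_{k>0}\frac{z^k}{k}\,\alpha\otimes(t^{-k}-t^k)\in A[[z]],
\end{equation}
and let $\sigma^\alpha_z:V\to V[z,z^{-1}]$ be the algebra homomorphism with
\begin{equation}
\sigma^\alpha_z(h\otimes g)=h\otimes g-(\alpha|h)g(z),\qquad \sigma^\alpha_z(e^\gamma)=\epsilon(\alpha,\gamma)z^{(\alpha|\gamma)}e^\gamma .
\end{equation}
Then, for all $v\in V$ and $f\in\Oc$,
\begin{align}
\Gamma^\alpha(z)v&=\frac{\Phi_\alpha(z)\,e^\alpha\,\sigma^\alpha_z(v)}{1-z^2},\label{eq:Gamma}\\
\Ec^\alpha(f)v&=\Res_{z=0}\Phi_\alpha(z)e^\alpha\,\theta+\Res_{z=\infty}\Phi_{-\alpha}(z^{-1})e^{-\alpha}\,\theta,
\qquad \theta=f(z)\,\sigma^\alpha_z(v)\frac{dz}{1-z^2}.\label{eq:key}
\end{align}
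\end{proposition}
\begin{rem}
From now on, products in $V$ are taken in $A[Q]$, not in the symmetric algebra of Section \ref{sec:affine}. For $v=e^\gamma$, equation \eqref{eq:Gamma} is the generating function of the formula for the $\mathcal H$-Schur polynomials in \cite[Section 4]{Koenig}.
\end{rem}
\begin{proof}
The generator $h_{-k}-h_k$ of $A$ acts as multiplication by $h_{-k}$ plus an operator which lowers the polynomial degree. This triangularity gives the basis.

Let $X$ and $Y$ be the two exponents in \eqref{eq:vertex}. Then $\Phi_\alpha(z)$ acts as $e^{X+Y}$, and $[X,Y]=2\sum_{k>0}z^{2k}/k=-2\log(1-z^2)$ is a scalar. Hence $e^{X+Y}=(1-z^2)e^Xe^Y$, which is \eqref{eq:Gamma} for $v=e^\gamma$. The relation $[h\otimes g,\Gamma^\alpha(z)]=(\alpha|h)g(z)\Gamma^\alpha(z)$ gives $\Gamma^\alpha(z)a=\sigma^\alpha_z(a)\Gamma^\alpha(z)$ for $a\in A$, and the general case follows.

Finally, $E^\alpha\otimes f$ acts as $\Res_{z=0}f(z)\Gamma^\alpha(z)dz$. Apply this to both terms of $\Ec^\alpha(f)$ and substitute $z\mapsto z^{-1}$ in the second. The form $dz/(1-z^2)$ is invariant and $\sigma^{-\alpha}_{1/z}=\sigma^\alpha_z$, so we obtain \eqref{eq:key}.
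\end{proof}

\begin{lemma}\label{lem:rational}
Let $w=\frac{1-z}{1+z}$ and
\begin{equation}
\Psi_\alpha(w)=\exp\sum_{\kodd}\frac2k\big(\alpha^+_kw^{-k}+\alpha^-_kw^k\big).
\end{equation}
Modulo $B_{>N}$, this is a rational function of $z$ with poles only at $z=\pm1$, of order at most $N$. Its expansions at $z=0$ and $z=\infty$ are $\rho(\Phi_\alpha(z))\,\omega_\alpha$ and $\rho(\Phi_{-\alpha}(z^{-1}))\,\omega_{-\alpha}$, respectively.
\end{lemma}
\begin{proof}
Modulo $B_{>N}$ only the powers $w^j$ with $|j|\leq N$ occur, which proves the first claim. The exponent of $\Phi_\alpha(z)$ is $\alpha\otimes\log\frac{1-zt}{1-z/t}$. For $t=\pm\frac{1-u}{1+u}$ we have
\begin{equation}
\frac{1-zt}{1-z/t}=\frac{1-u}{1+u}\cdot\frac{1+uw^{\mp1}}{1-uw^{\mp1}},
\qquad\text{so}\qquad
\log\frac{1-zt}{1-z/t}=\lambda(uw^{\mp1})-\lambda(u)
\end{equation}
in $\RR[[z,u]]$. This gives the expansion at $0$. The substitution $z\mapsto z^{-1}$ sends $w$ to $-w$, and $\Psi_{-\alpha}(-w)=\Psi_\alpha(w)$ because every $k$ is odd. This gives the expansion at $\infty$.
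\end{proof}

The symmetry $\Psi_{-\alpha}(-w)=\Psi_\alpha(w)$ takes the place of the reflection formula of \cite[Section 4]{Koenig}. We now combine it with \eqref{eq:key}.

\section{Proof of the $\kf$-structure}\label{sec:structure}

Subsection \ref{subsec:sub} proves parts \textit{a} and \textit{b} of Theorem \ref{thm:main}, and Subsection \ref{subsec:series} proves part \textit{c}.

\subsection{The subrepresentations $W_N$}\label{subsec:sub}

Write $\bar e^\gamma$ for the basis element of the group algebra of $Q/2Q$ which belongs to $\gamma$. We define
\begin{equation}\label{eq:Ver}
\Ver(\infty)=B[Q/2Q],\qquad F^m=B_{\geq m}[Q/2Q],\qquad\Ver(N)=\Ver(\infty)/F^{N+1},
\end{equation}
and the algebra homomorphism
\begin{equation}\label{eq:G}
G:V\to\Ver(\infty),\qquad G(a\,e^\gamma)=\rho(a)\,\omega_\gamma\,\bar e^\gamma\quad(a\in A).
\end{equation}
Let $G_N$ be its reduction modulo $F^{N+1}$, and let $W_N=\mathrm{Ker}(G_N)$. The space $\Ver(N)=B^N[Q/2Q]$ is finite dimensional. The map $G_N$ is surjective, since $A\to B^N$ is surjective and $\omega_\gamma$ is invertible.

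Let $\sigma^\alpha_\pm:\Ver(\infty)\to\Ver(\infty)[[x]]$ be the continuous algebra homomorphisms with
\begin{equation}
h^\pm_k\mapsto h^\pm_k-(\alpha|h)x^k,\qquad h^\mp_k\mapsto h^\mp_k,\qquad \bar e^\gamma\mapsto\epsilon(\alpha,\gamma)(\pm1)^{(\alpha|\gamma)}\bar e^\gamma .
\end{equation}
They describe $\sigma^\alpha_z$ near $z=\pm1$:
\begin{equation}\label{eq:local}
G(\sigma^\alpha_zv)=\sigma^\alpha_\pm(Gv)\qquad\text{for}\quad z=\pm\frac{1-x}{1+x}.
\end{equation}
Indeed, both sides are multiplicative in $v$. They agree on $h\otimes g$ because $g(z)=g_\pm(x)$. They agree on $e^\gamma$ because $\sigma^\alpha_\pm(\omega_\gamma)=e^{-(\alpha|\gamma)\lambda(x)}\omega_\gamma=(\pm z)^{(\alpha|\gamma)}\omega_\gamma$.

\begin{proposition}\label{prop:action}
For all $v\in V$ we have $G(\Ec^\alpha(f)v)=T^\alpha(f)\,Gv$, where
\begin{equation}\label{eq:T}
T^\alpha(f)\,y=\frac12\sum_\pm\pm\Big(f_\pm(x)\,\Psi_\alpha(x^{\pm1})\,\bar e^\alpha\,\sigma^\alpha_\pm(y)\Big)\Big|_{x^0}.
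\end{equation}
If $f\in s^j\Oc$, then $T^\alpha(f)F^m\subset F^{m+j}$.
\end{proposition}
\begin{proof}
For each $N$, the bracket in \eqref{eq:T} is a Laurent series in $x$ modulo $F^{N+1}$, so its constant term is well defined. Apply $G_N$ to \eqref{eq:key}. Since $\bar e^\alpha=\bar e^{-\alpha}$, Lemma \ref{lem:rational} shows that the two terms are the residues at $0$ and $\infty$ of the same rational form
\begin{equation}
\eta=f(z)\,\Psi_\alpha(w)\,\bar e^\alpha\,G_N(\sigma^\alpha_zv)\,\frac{dz}{1-z^2}.
\end{equation}
Its only other poles are at $z=\pm1$. By the residue theorem,
\begin{equation}\label{eq:moved}
G_N(\Ec^\alpha(f)v)=-\Res_{z=1}\eta-\Res_{z=-1}\eta .
\end{equation}
In the local coordinate $x$ of \eqref{eq:local} we have $w=x^{\pm1}$ and $-\frac{dz}{1-z^2}=\pm\frac{dx}{2x}$. Thus \eqref{eq:moved} is \eqref{eq:T} modulo $F^{N+1}$.

For the last claim, give $x$ level one. Then $\sigma^\alpha_\pm$ preserves the level, all terms of $\Psi_\alpha(x^{\pm1})$ have level at least $0$, and all terms of $f_\pm(x)$ have level at least $j$.
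\end{proof}

\begin{theorem}\label{thm:kernel}
For all $N\geq0$ we have $W_N=\Ic^{N+1}V$.
\end{theorem}
\begin{proof}
By \eqref{eq:G}, the algebra $\Heis$ acts on $Gv$ as multiplication by elements of $B_{>0}$. Together with Proposition \ref{prop:action} for $j=1$, this gives $\Ic W_{m-1}\subset W_m$ for all $m\geq0$, where $W_{-1}=V$. Hence $\Ic^{N+1}V\subset W_N$.

For the converse, let $\pi:V\to M=V/\Ic^{N+1}V$ be the projection. By Lemma \ref{lem:powers} and \eqref{eq:CRT}, $M$ is a $\Par^N$-representation on which $h^\pm_k$ acts as an element of $\Ic_{k-1}\subset\Ic^k$. So $M$ is a $B^N$-module, and $A$ acts through $\rho$. In \eqref{eq:key} choose
\[
v=e^\gamma,\qquad f=t^{-(\alpha|\gamma)-1}(1-t^2)^{N+1},
\]
and apply $\pi$. The left hand side vanishes because $\Ec^\alpha(f)\in\Ic_N$. By Lemma \ref{lem:rational} we obtain
\begin{equation}
0=\Big(\Res_{z=0}\xi\Big)\,\omega_\alpha^{-1}\pi(e^{\gamma+\alpha})+\Big(\Res_{z=\infty}\xi\Big)\,\omega_\alpha\,\pi(e^{\gamma-\alpha}),
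\qquad \xi=(1-z^2)^N\Psi_\alpha(w)\frac{dz}{z}.
\end{equation}
The $B^N$-valued form $\xi$ is regular at $z=\pm1$. Its residue at $0$ is $\Psi_\alpha(1)=\omega_\alpha$, so its residue at $\infty$ is $-\omega_\alpha$. Therefore
\begin{equation}
\pi(e^{\gamma+\alpha})=\omega_\alpha^2\,\pi(e^{\gamma-\alpha}).
\end{equation}
As the roots generate $Q$, the vector $\omega_\gamma^{-1}\pi(e^\gamma)$ depends only on $\gamma$ modulo $2Q$. Hence $\bar e^\gamma\mapsto\omega_\gamma^{-1}\pi(e^\gamma)$ defines a $B^N$-linear map $\Ver(N)\to M$, and its composition with $G_N$ is $\pi$. This proves $W_N\subset\Ic^{N+1}V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} a and b]
By Theorem \ref{thm:kernel}, $W_N$ is a subrepresentation. So $\Ver(N)\simeq V/W_N$ inherits an action of $\kf$, in which $\Ec^\alpha(f)$ acts by \eqref{eq:T} and $\Heis$ acts by multiplication. This action factors through $\Par^N$ by Lemma \ref{lem:powers}. The kernel $W_N$ is proper and non-zero because $0<\dim\Ver(N)<\infty=\dim V$.

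If $M$ is a parabolic quotient of $V$, then $\Ic^{N+1}M=0$ for some $N$ by Lemma \ref{lem:nilpotent}. Hence $V\to M$ vanishes on $W_N$ and factors through $G_N$.
\end{proof}

\begin{rem}
These are the representations and maps of \cite[Section 5.1]{Koenig}. There $\Ver(N)$ is the $B^N$-module with generators $\be_\gamma$ and relations $\be_{\gamma+2\alpha}=\omega_\alpha^2\be_\gamma$, and $G_N(ae^\gamma)=\rho(a)\be_\gamma$. This agrees with \eqref{eq:Ver} and \eqref{eq:G} under $\be_\gamma=\omega_\gamma\bar e^\gamma$. For $v=e^\gamma$, equation \eqref{eq:moved} reads
\begin{gather*}
\Ec^\alpha_n\be_\gamma=\epsilon(\alpha,\gamma)\,\bar S\big(-n-(\alpha|\gamma)-1\big)\,\be_{\gamma+\alpha},\\
\bar S(m)=-\sum_\pm\Res_{z=\pm1}z^{-m-1}\,\omega_\alpha^{-1}\Psi_\alpha(w)\,\frac{dz}{1-z^2}.
\end{gather*}
The function $\bar S$ is polynomial on the even integers and on the odd integers. For $m\geq0$ there is no pole at $\infty$, so $\bar S(m)$ is the coefficient of $z^m$ in $\rho(\Phi_\alpha(z))/(1-z^2)$. These two properties define K\"onig's extended Schur polynomials, so the actions agree as well.
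\end{rem}

\subsection{Composition series and cosocles}\label{subsec:series}

It remains to determine the intersection and the successive quotients of the $W_N$.

\begin{proposition}\label{prop:injective}
The map $G$ is injective. Equivalently, $\bigcap_NW_N=0$.
\end{proposition}
\begin{proof}
Let $Gv=0$. By \eqref{eq:local}, the Laurent polynomial $G(\sigma^\alpha_zv)$ has zero Taylor series at $z=1$, so it is zero. Since $G$ is multiplicative, \eqref{eq:Gamma} gives $G(\Gamma^\alpha(z)v)=0$. Thus the proper subspace $\mathrm{Ker}(G)$ is invariant under all $E^\alpha_n$, and it vanishes by the irreducibility of $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} c]
The quotient $W_{N-1}/W_N\simeq F^N/F^{N+1}$ is finite dimensional and non-zero. By Theorem \ref{thm:kernel} we have $W_N=\Ic W_{N-1}$, so this quotient is a representation of $\kf/\Ic\simeq\Par^0=\kfin\oplus\kfin$.

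Unless $\gfin=\mathfrak{sl}_2$, the algebra $\kfin$ is semisimple: it is $\mathfrak{so}(n)$ with $n\geq3$, $\mathfrak{so}(n)\oplus\mathfrak{so}(n)$ with $n\geq4$, $\mathfrak{sp}(4)$, $\mathfrak{su}(8)$ or $\mathfrak{so}(16)$. Then $W_{N-1}/W_N$ is semisimple by Weyl's theorem. For $\gfin=\mathfrak{sl}_2$, the algebra $\kf/\Ic$ is abelian and spanned by $\Ec^\alpha_0$ and $\Ec^\alpha_1$. Each of these spans the subalgebra $\mathfrak{so}(2)$ of a root $\mathfrak{sl}_2$, so it acts semisimply on $V$ by integrability. Hence $W_{N-1}/W_N$ is again semisimple. With Proposition \ref{prop:injective}, the chain is an infinite composition series.

Since $W_{N-1}/W_N$ is a sum of simple parabolic representations, $W_N$ contains the parabolic radical of $W_{N-1}$. Conversely, every homomorphism from $W_{N-1}$ to a simple parabolic representation vanishes on $\Ic W_{N-1}=W_N$ by Lemma \ref{lem:nilpotent}.
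\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Examples and applications}\label{sec:examples}

We use the formulas above twice more. First we move the poles away from $z=\pm1$. Then we separate the contributions of $z=1$ and $z=-1$.

\subsection{A quotient which is not parabolic}

\begin{proposition}\label{prop:counter}
$V$ has a finite dimensional $\kf$-quotient in which no $W_N$ maps to zero. Consequently, $(W_N)$ is not the cosocle filtration of $V$ if radicals are formed with all simple $\kf$-representations, or with all finite dimensional ones.
\end{proposition}
\begin{proof}
Fix $\beta\in\Delta$, and let $\varphi:A[Q]\to\RR$ be the algebra homomorphism with
\[
\varphi(h\otimes g)=(\beta|h)\,g(2),\qquad \varphi(e^\gamma)=2^{-(\beta|\gamma)}.
\]
It maps $\Phi_\alpha(z)e^\alpha$ and $\Phi_{-\alpha}(z^{-1})e^{-\alpha}$ to the expansions at $0$ and $\infty$ of $\big(\frac{1-2z}{2-z}\big)^{(\alpha|\beta)}$. Put $p=s\,(t+t^{-1}-\frac52)^2$ and $\Jc=\kf\cap(\gfin\otimes p\Oc)$, which is an ideal of finite codimension. For $f\in p\Oc$, the image of \eqref{eq:key} under $\varphi$ is the sum of all residues of a rational form, because $|(\alpha|\beta)|\leq2$ and $f$ cancels the poles at $\pm1$, $2$ and $\frac12$. So it is zero. Since also $\varphi(h\otimes g)=0$ for $h\otimes g\in\Jc$, we have $\varphi(\Jc V)=0$. On the other hand, $(\beta\otimes s)^{N+1}e^0$ lies in $W_N$ and has value $3^{N+1}$. Thus no $W_N$ maps to zero in $M=V/\Jc V$.

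We show that $M$ is finite dimensional. It is generated by $e^0$ under $\mathfrak l=\kf/\Jc$, since $\kf$ is complementary to the Borel subalgebra of $\gaff$. Let $\mathfrak l'$ be the span of the elements of $\mathfrak l$ which act locally finitely on $M$. For such an element $Y$ and $\mu\in\RR$, conjugation by $e^{\mu Y}$ shows that $e^{\mu\,\mathrm{ad}\,Y}$ preserves $\mathfrak l'$. Hence $\mathfrak l'$ is a subalgebra. By integrability it contains the $\Ec^\alpha_n$, and these generate $\kf$ because $[\Ec^\alpha_0,\Ec^\alpha_n]=\alpha\otimes(t^n-t^{-n})$. So $\mathfrak l$ has a finite basis of locally finite elements, and $\dim M<\infty$ by the Poincar\'e-Birkhoff-Witt theorem.

Homomorphisms map radicals into radicals, and the iterated radicals of $M$ reach zero. Hence the iterated radicals of $V$ eventually map to zero in $M$, unlike the $W_N$.
\end{proof}

\subsection{Factorization for $\mathfrak{e}_9$}

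For $\gfin=\mathfrak e_8$ and $N\leq2$, dimension counts in \cite[Section 6.3]{Koenig} indicate that $\Ver(N)$ comes from a tensor product of two representations of $\Nil$. Formula \eqref{eq:T} gives such a factorization for all $N$.

\begin{proposition}
For $\gfin=\mathfrak e_8$, the $\Par$-representation $\Ver(N)$ is equivalent to the outer tensor product of two graded $\Nil$-representations, modulo total level greater than $N$. Each factor has graded dimension $16\prod_{\kodd}(1-y^k)^{-8}=16+128y+576y^2+\cdots$.
\end{proposition}
\begin{proof}
Let $(h_i)$ be an orthonormal basis of $\hfin$ and put $q=\sum_{\kodd}\frac2k\sum_i(h_i)^+_k(h_i)^-_k$. Then $\sigma^\alpha_\pm(q)=q-\sum_{\kodd}\frac2k\alpha^\mp_kx^k$. Hence $e^{-q}\,T^\alpha(f)\,e^q$ is given by \eqref{eq:T} with $\Psi_\alpha(x^{\pm1})$ replaced by $\exp\sum_{\kodd}\frac2k\alpha^\pm_kx^{-k}$. The term with sign $\pm$ now involves only $f_\pm$ and the variables $h^\pm_k$, and the term $x^j$ of $f_\pm$ raises the level by exactly $j$. These are twisted vertex operators of the kind constructed in \cite{LW,FLM}.

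On $\RR[Q/2Q]$ the two terms act through $\bar e^\gamma\mapsto\epsilon(\alpha,\gamma)\bar e^{\alpha+\gamma}$ and $\bar e^\gamma\mapsto\epsilon(\gamma,\alpha)\bar e^{\gamma+\alpha}$. These are left and right multiplication by $\bar e^\alpha$ in the group algebra twisted by $\epsilon$. For $\mathfrak e_8$, the space $Q/2Q$ with the quadratic form $\frac12(\gamma|\gamma)$ is a sum of four hyperbolic planes. The twisted group algebra is therefore $\mathrm{Mat}_2(\RR)^{\otimes4}=\RR^{16}\otimes(\RR^{16})^*$. Thus the two summands of $\Par$ act separately, on the polynomials in the $h^+_k$ with values in $\RR^{16}$ and on the polynomials in the $h^-_k$ with values in $(\RR^{16})^*$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{NS} H.~Nicolai and H.~Samtleben, \emph{On $K(E_9)$}, arXiv:hep-th/0407055.
\bibitem{KKLN} A.~Kleinschmidt, R.~K\"ohl, R.~Lautenbacher and H.~Nicolai, \emph{Representations of involutory subalgebras of affine Kac-Moody algebras}, arXiv:2102.00870.
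\bibitem{SW} H.~Samtleben and M.~Weidner, \emph{Gauging hidden symmetries in two dimensions}, arXiv:0705.2606.
\bibitem{Koenig} B.~K\"onig, \emph{$\kf$-structure of basic representation of affine algebras}, arXiv:2407.12748.
\bibitem{FS} E.~Frenkel and M.~Szczesny, \emph{Twisted modules over vertex algebras on algebraic curves}, arXiv:math/0112211.
\bibitem{HK} J.~Hong and S.~Kumar, \emph{Conformal blocks for Galois covers of algebraic curves}, arXiv:1807.00118.
\bibitem{Kac} V.~G.~Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed., Cambridge University Press, 1990.
\bibitem{FK} I.~B.~Frenkel and V.~G.~Kac, \emph{Basic representations of affine Lie algebras and dual resonance models}, Invent. Math. \textbf{62} (1980), 23--66.
\bibitem{Segal} G.~Segal, \emph{Unitary representations of some infinite dimensional groups}, Commun. Math. Phys. \textbf{80} (1981), 301--342.
\bibitem{Bourbaki} N.~Bourbaki, \emph{Lie groups and Lie algebras, Chapters 1--3}, Springer, 1989.
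\bibitem{LW} J.~Lepowsky and R.~L.~Wilson, \emph{Construction of the affine Lie algebra $A_1^{(1)}$}, Commun. Math. Phys. \textbf{62} (1978), 43--53.
\bibitem{FLM} I.~Frenkel, J.~Lepowsky and A.~Meurman, \emph{Vertex operator algebras and the Monster}, Academic Press, 1988.
\end{thebibliography}

\end{document}
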